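\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\hs}{{*}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\detF}{{\det}_{\mathrm F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\title[The Dirichlet-to-Neumann determinant]
{A short proof of the Guillarmou--Guillop\'e formula for the
Dirichlet-to-Neumann determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillarmou and Guillop\'e expressed the determinant of the
Dirichlet-to-Neumann map of a compact orientable surface through the Ruelle
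zeta function at zero. We prove their formula, for every genus and every
number of boundary components, without scattering theory. Each side is shown
directly to be a Gram determinant of harmonic $1$-forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\bar X,\bar g)$ be a smooth compact connected oriented Riemannian
surface with nonempty boundary, interior $X$ and Euler characteristic $\chi$.
Write $u_f$ for the harmonic extension of $f\in C^\infty(\pl\bar X)$ and
$\nu$ for the outward unit normal. The Dirichlet-to-Neumann (DN) map
\[
\mc N f:=\pl_\nu u_f|_{\pl\bar X}
\]
is a self-adjoint classical pseudo-differential operator with principal
symbol $|\xi|$, see \cite[Ch.~7]{T}. Its quadratic form is
$\int_X|du_f|^2$, so it is nonnegative and its kernel consists of the
constants. The sum $\zeta(s)=\sum\mu^{-s}$ over its nonzero eigenvalues
continues meromorphically and is regular at $0$ by \cite{Se}, and one sets
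${\det}'(\mc N):=e^{-\zeta'(0)}$. The prime is omitted for invertible
operators.

We compare this number with a finite determinant. A class
$c\in H_1(\bar X;\zz)$ has a unique closed and coclosed dual $1$-form
$\omega_c$ with zero pull-back to $\pl\bar X$. It is characterized by
\begin{equation}\label{dual}
\int_X\omega_c\wedge\beta=\int_c\beta
\quad\text{for all closed $1$-forms $\beta$ on $\bar X$.}
\end{equation}
Given a basis $c_1,\dots,c_r$ of $H_1(\bar X;\zz)$, where $r=1-\chi$, put
$\omega_j:=\omega_{c_j}$ and
\begin{equation}\label{gram}
G_{jk}:=\int_X\omega_k\wedge\hs\omega_j=\int_{c_k}\hs\omega_j .
\end{equation}
The positive number $\det G$ is independent of the basis and depends only on
the conformal class of $\bar g$. Empty determinants are equal to $1$.

\begin{theo}\label{thgram}
If $\ell(\pl\bar X)$ is the length of the boundary, then
${\det}'(\mc N)/\ell(\pl\bar X)=\det G$.
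\end{theo}

This contains the conformal invariance of the left side \cite[Th.~1.1]{GG}
and its value for the disc, due to Edward and Wu \cite{EW}. For connected
boundary the identity was proved by Korikov and Kokotov \cite{KK}. For planar
domains it was proved by Kokotov, Korikov and Nenasheva \cite{KKN}, by
variational formulas on moduli space; they announce that their method extends
to higher genus when the boundary is disconnected.
\medskip

The conformal class of $\bar g$ contains a unique complete hyperbolic metric
on $X$. With this metric $X\simeq\Gamma\backslash\hh^2$, where
$\Gamma\subset PSL_2(\rr)$ is torsion-free and convex co-compact \cite{MT}.
Let $[\Gamma]$ be the set of primitive conjugacy classes of $\Gamma$ and
$\ell(\gamma)$ the translation length of $\gamma$. The Ruelle zeta function
is the meromorphic continuation of
\[
R_\Gamma(\la):=\prod_{[\gamma]\in[\Gamma]}(1-e^{-\la\ell(\gamma)}),
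\qquad \Re\la\gg0 .
\]
Our purpose is a short proof of the main theorem of \cite{GG}.

\begin{theo}[Guillarmou--Guillop\'e {\cite[Th.~1.2]{GG}}]\label{main}
One has
\[
\frac{{\det}'(\mc N)}{\ell(\pl\bar X)}=
\begin{cases}
1&\text{if }\chi=1,\\
\ell(\gamma)/\pi&\text{if $\chi=0$, where }\Gamma=\langle\gamma\rangle,\\
\chi^{-1}\lim_{\la\to0}(2\pi\la)^{\chi-1}R_\Gamma(\la)&\text{if }\chi<0.
\end{cases}
\]
\end{theo}

The proof in \cite{GG} realizes $\mc N$ as a value of the scattering operator
of $\Gamma\backslash\hh^2$. It rests on Guillarmou's functional equation
\cite{G}, which links the determinant of that operator to the Selberg zeta
function. It also uses the Kontsevich--Vishik trace, Gohberg--Sigal theory
and the Fefferman--Graham formula for the renormalized volume. We know of no
other proof. In particular, \cite{KK,KKN} take Theorem \ref{main} as an input
when they relate periods to $R_\Gamma$.

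None of these tools is needed here. In Section \ref{secDN} we deduce Theorem
\ref{thgram} from the relation $\hs^2=-1$. In Section \ref{secR} we show that
$R_\Gamma(\la)\sim\chi(2\pi\la)^r\det G$ by expanding a transfer operator to
first order and applying Stokes' formula on a fundamental domain. Besides the
facts recalled above, we use textbook material on surfaces, the Neumann
problem, symbol calculus and Fredholm determinants $\detF$ (see
\cite[Ch.~3]{Si}), together with the description of $\Gamma$ as a Schottky
group. The second formula of \cite{GG}, for the metric with geodesic
boundary, is a separate result and is not discussed.
\medskip

\textsl{Remark 1:} Section \ref{secDN} shares with \cite{KK} the idea of
comparing $\mc N$ with the DN map of a disc and squaring Belishev's Hilbert
transform \cite{Be}, whose spectrum Korikov \cite{K} related to periods. It
is pointed out in \cite{KK} that their argument breaks down for disconnected
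boundary, because locally constant functions lie in the kernel of the
tangential derivative. We remove this obstruction with a Schur complement.
\medskip

\textsl{Remark 2:} The transfer operator of Section \ref{secR} and its trace
formula are standard \cite{Ru,GLZ,Bo}. Its fixed vectors $e_k$ at $\la=0$ were
found by Adam, Pohl and Wei\ss e \cite{APW}, and the cancellation between
$\la=0$ and $\la=1$ was used by Fedosova \cite{F} for Hecke groups. The step
that appears to be new is Lemma \ref{periods}, which identifies the dual
fixed vectors and the first order term. The resulting expansion is an
analogue of Hashimoto's formula \cite{H} for the zeta function of a finite
graph.

\section{Computation of ${\det}'(\mc N)$ using the Hodge star}\label{secDN}

Forms are real and smooth up to the boundary, with inner product
$\langle\alpha,\beta\rangle=\int_X\alpha\wedge\hs\beta$. Let $\mc H$ be the
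space of closed and coclosed $1$-forms, $\mc E=\{du_f\}$ the subspace of exact
ones, and $\mc D$ the subspace of those with zero pull-back to $\pl\bar X$.
For a closed form $\beta$, solve the Neumann problem $d\hs du=d\hs\beta$,
$\pl_\nu u=\beta(\nu)$. Then $\beta-du\in\hs\mc D$, and $\hs\mc D$ is
orthogonal to all exact forms by Stokes' formula. Hence
$\hs\mc D\simeq H^1(\bar X;\rr)$, and we have an orthogonal sum
\begin{equation}\label{hodge}
\mc H=\mc E\oplus\hs\mc D .
\end{equation}
As $\int_X\omega\wedge\beta=\langle\hs\omega,\beta\rangle$, this also
justifies \eqref{dual} and shows that the $\omega_j$ form a basis of $\mc D$.

Let $S_1,\dots,S_m$ be the oriented boundary circles and $\ell_1,\dots,\ell_m$
their lengths. We use a standard homology basis: $c_j=S_j$ for $j<m$, while
$c_m,\dots,c_r$ are the usual pairs of curves on the handles. Up to sign,
$J=(\int_X\omega_j\wedge\omega_k)_{j,k\ge m}$ is the intersection matrix of
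the latter curves, so it has even size and determinant $1$. For $j<m$,
Stokes' formula shows that $\omega_j$ is the differential of the harmonic
extension of the indicator function $\one_{S_j}$. These $m-1$ forms span a
subspace $\mc K$ of $\mc E\cap\mc D$. Let $\mc E'$ and $\mc D'$ be its
orthogonal complements in $\mc E$ and $\mc D$, and let $\omega'_j$ be the
projection of $\omega_j$ to $\mc D'$. If $M$ and $G'$ are the Gram matrices
of $(\omega_j)_{j<m}$ and $(\omega'_j)_{j\ge m}$, then
\begin{equation}\label{split}
\det G=\det M\,\det G' .
\end{equation}

We split $\mc N$ in the same way. Write $L^2(\pl\bar X)=\rr\oplus C\oplus W$,
where $C$ consists of the locally constant functions of mean zero, and $W$ of
the functions of mean zero on each $S_j$. On $C\oplus W$ the operator $\mc N$
is positive definite, hence so is its Schur complement
\[
A:=\mc N_{WW}-\mc N_{WC}\mc N_{CC}^{-1}\mc N_{CW}\quad\text{on }W.
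\]
Operators on $W$ are regarded as pseudo-differential operators by extending
them by zero. The projection onto $\rr\oplus C$ is smoothing, so $A$ has
principal symbol $|\xi|$. Let $\pl_\tau$ be the derivative in arc length and
$\Lambda:=(-\pl_\tau^2)^{1/2}$. On $W$ we set
\[
H:=\Lambda^{-1}\pl_\tau,\qquad B:=A^{-1}\Lambda .
\]
Then $H$ has order $0$, $H^2=-1$, and $B-1$ has order $-1$.

\begin{lem}\label{star}
The operator $B-1$ is smoothing, and $(\detF B)^2=(\det G')^{-2}$.
\end{lem}

\begin{proof}
By \eqref{hodge}, $\mc E'\oplus\hs\mc D'$ is the orthogonal complement of
$\mc K\oplus\hs\mc K$ in $\mc H$, so it is preserved by $\hs$. Write $\hs$ in
blocks on this space. From $\hs^2=-1$ we get
\begin{equation}\label{blocks}
\hs=\begin{pmatrix}U&T'\\T&V\end{pmatrix},\qquad
-U^2=1+T'T,\qquad -V^2=1+TT' .
\end{equation}
Since $\mc K\perp\hs\mc D$, we have
$\langle V\hs\omega'_j,\hs\omega'_k\rangle
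=\langle\hs\omega'_j,\omega'_k\rangle=J_{jk}$. Thus $\det V=1/\det G'$.

To find $U$, take a smooth $f\in W$ and put
$\tilde f=f-\mc N_{CC}^{-1}\mc N_{CW}f$, so that $\mc N\tilde f=Af$. A form
$du_h$ is orthogonal to $\mc K$ exactly when $\mc Nh\in W$. Therefore
$f\mapsto du_{\tilde f}$ identifies $W\cap C^\infty$ with $\mc E'$. The
formulas of Green and Stokes give
\[
\langle du_{\tilde f},du_{\tilde h}\rangle=(Af,h)_{L^2},\qquad
\langle\hs du_{\tilde f},du_{\tilde h}\rangle
=\int_{\pl\bar X}\tilde f\,d\tilde h=-(\pl_\tau f,h)_{L^2}.
\]
So $U=-A^{-1}\pl_\tau=-BH$ and $-U^2=BHBH^{-1}$.

By \eqref{blocks}, the pseudo-differential operator $BHBH^{-1}-1$ has finite
rank, hence it is smoothing. If $B-1$ has order $-k\le-1$, this operator
equals $2(B-1)$ modulo order $-k-1$, because scalar symbols commute. Thus
$B-1$ has order $-k-1$, and by induction it is smoothing. Finally, as $T$ and
$T'$ have finite rank,
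\[
(\detF B)^2=\detF(BHBH^{-1})=\det(1+T'T)=\det(1+TT')=(\det V)^2.\qedhere
\]
\end{proof}

The passage to regularized determinants is a known fact (see \cite{KV}), whose
proof we recall.

\begin{lem}\label{fred}
Let $P,Q$ be positive definite self-adjoint elliptic classical
pseudo-differential operators of order $1$ on $\pl\bar X$. If $P-Q$ is
smoothing, then $\det P=\det Q\,\detF(Q^{-1}P)$.
\end{lem}

\begin{proof}
Put $P_t=Q+t(P-Q)$. For $\Re s$ large, differentiation in $t$ gives
\[
\Tr P^{-s}-\Tr Q^{-s}=-s\int_0^1\Tr\big((P-Q)P_t^{-s-1}\big)\,dt .
\]
The integral is entire in $s$, since for each integer $k$ the trace norm of
$(P-Q)P_t^k$ is bounded in $t$. Hence
$\log(\det P/\det Q)=\int_0^1\Tr((P-Q)P_t^{-1})\,dt$, and this integrand is
$\pl_t\log\detF(Q^{-1}P_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgram}]
On $S_j$ the zeta function of $\Lambda$ is $2(\ell_j/2\pi)^s\zeta_R(s)$,
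where $\zeta_R$ is Riemann's function. Its derivative at $0$ is $-\log\ell_j$,
so ${\det}'\Lambda=\ell_1\cdots\ell_m$. Let $P$ and $Q$ be obtained from
$\mc N$ and $\Lambda$ by adding the orthogonal projections onto their
kernels. By Lemma \ref{star}, $P-Q$ is smoothing. Lemma \ref{fred} and block
elimination give
\[
{\det}'(\mc N)=\ell_1\cdots\ell_m\,\det(\mc N_{CC})\,\detF(\Lambda^{-1}A).
\]
In particular the last factor is positive, so it equals $\det G'$ by Lemma
\ref{star}. Write $\ell=\ell(\pl\bar X)$. In the basis
$(\one_{S_j}-\ell_j/\ell)_{j<m}$ of $C$, the quadratic form of $\mc N$ has
matrix $M$. The $L^2$ product has matrix
$(\ell_j\delta_{jk}-\ell_j\ell_k/\ell)$, of determinant
$\ell_1\cdots\ell_m/\ell$. Thus
$\ell_1\cdots\ell_m\det(\mc N_{CC})=\ell\det M$, and \eqref{split} ends the
proof.
\end{proof}

\section{Computation of $R_\Gamma$ at zero using Schottky uniformization}
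\label{secR}

Assume $r\ge1$. By Button's theorem \cite{Bu} (see also \cite[Ch.~15]{Bo}),
$\Gamma$ is a classical Schottky group. This means that, after a conjugation,
there are open discs $D_a\subset\cc$, $a\in\{\pm1,\dots,\pm r\}$, with real
centres and disjoint closures, and free generators $\gamma_1,\dots,\gamma_r$ of
$\Gamma$, such that
\[
\gamma_a(\hat\cc\setminus D_{-a})=\overline{D_a},\qquad
\text{where }\gamma_{-a}:=\gamma_a^{-1}.
\]
Let $F$ be the closed upper half-plane, $\infty$ included, with these discs
removed. Let $\sigma_a$ be the upper half of $\pl D_a$, oriented
counterclockwise. Then
\begin{equation}\label{sides}
\pl F=(\text{arcs of }\rr\cup\{\infty\})-\sum_a\sigma_a,\qquad
\gamma_a(\sigma_{-a})=-\sigma_a .
\end{equation}
By Schwarz reflection in isothermal boundary charts, the conformal map
$X\to\Gamma\backslash\hh^2$ extends to a diffeomorphism from $\bar X$ to $F$
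with its sides glued. We lift forms on $\bar X$ to $\Gamma$-invariant forms,
which are smooth on $F$. For $c_k$ we now take the class of a path from $z$
to $\gamma_kz$.

We have $\gamma_a'(z)=\kappa_a(z-p_a)^{-2}$ with $\kappa_a>0$ and
$p_a\in D_{-a}\cap\rr$. This is negative exactly on the line $\Re z=p_a$,
which misses $\overline{D_b}$ for $b\ne-a$. We can therefore define powers of
$\gamma_a'$ on these discs by the principal logarithm $\Log$. The transfer
operator acts on the sum of Hardy spaces $\mc B=\bigoplus_aH^2(D_a)$ by
\[
L_\la f(z):=\sum_{a\ne-b}\gamma_a'(z)^\la f(\gamma_az),\qquad z\in D_b .
\]
Let $\Gamma_n$ be the set of cyclically reduced words
$\gamma_{a_1}\cdots\gamma_{a_n}$, that is, those with $a_{i+1}\ne-a_i$ for all
$i$ modulo $n$. The next lemma is classical \cite{Ru,GLZ}.

\begin{lem}\label{transfer}
The operators $L_\la$ form an entire trace class family, and
\begin{equation}\label{trace}
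\Tr L_\la^n-\Tr L_{\la+1}^n=\sum_{\gamma\in\Gamma_n}e^{-\la\ell(\gamma)},
\qquad
R_\Gamma(\la)=\frac{\detF(1-L_\la)}{\detF(1-L_{\la+1})}.
\end{equation}
Moreover $\detF(1-L_1)\ne0$, so $R_\Gamma$ is holomorphic at $0$.
\end{lem}

\begin{proof}
For $a\ne-b$ we have $\gamma_a(\overline{D_b})\subset D_a$. By Cauchy's
formula the corresponding block of $L_\la$ has the kernel
$\gamma_a'(z)^\la/\big(2\pi i(w-\gamma_az)\big)$, which is smooth on
$\pl D_b\times\pl D_a$ and entire in $\la$. This proves the first claim. The
terms of the diagonal blocks of $L_\la^n$ are indexed by
$\gamma=\gamma_{a_1}\cdots\gamma_{a_n}\in\Gamma_n$. The trace of such a term is
a residue at the attracting fixed point of $\gamma$:
\[
\frac1{2\pi i}\int_{\pl D_{a_1}}\frac{\gamma'(z)^\la\,dz}{z-\gamma z}
=\frac{e^{-\la\ell(\gamma)}}{1-e^{-\ell(\gamma)}} .
\]
The first identity follows. The maps $\gamma_a:D_b\to D_a$ uniformly contract
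the Poincar\'e metrics, so $\ell(\gamma)\ge\varepsilon n$ on $\Gamma_n$ for
some $\varepsilon>0$. Hence $\detF(1-L_\la)=\exp(-\sum_n\Tr L_\la^n/n)$ for
$\Re\la$ large. The $q$-th power of a primitive class of word length $k$ has
exactly $k$ representatives in $\Gamma_{kq}$, and this gives the second
identity.

Suppose that $L_1f=f$. Then $f$ is holomorphic near the closed discs. With
$I_a=D_a\cap\rr$ and $I=\bigcup I_a$, a change of variables gives
\[
\sum_a\int_{I_a}|f|\,dx\le\sum_a\int_{\gamma_a(I\setminus I_{-a})}|f|\,dx .
\]
The set $\gamma_a(I\setminus I_{-a})\subset I_a$ misses an interval around
$\gamma_a(\infty)\in I_a$. So $f$ vanishes on an interval in each disc, and
$f=0$.
\end{proof}

From now on $\la$ is real. Then $L_\la$ is the complexification of its
restriction to $\mc B_\rr=\{f\in\mc B: f(\bar z)=\overline{f(z)}\}$, and we
work on this real space. Let $\one_a$ be the indicator function of $D_a$. Since
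$L_0\one_a=1-\one_{-a}$, the functions
\[
e_k:=\one_k-\one_{-k},\qquad 1\le k\le r,
\]
are fixed by $L_0$. We use the invariant holomorphic forms
$\theta_j=\omega_j+i\hs\omega_j$ to define bounded functionals on $\mc B_\rr$:
\[
\Phi_j(f):=\sum_b\int_{\sigma_b}\Re(f\theta_j),\qquad 1\le j\le r .
\]

\begin{lem}\label{periods}
Let $\dot L=\pl_\la L_\la|_{\la=0}$. Then
\[
\text{\rm(i)}\ \ \Phi_j(e_k)=2\delta_{jk},\qquad
\text{\rm(ii)}\ \ \Phi_j\circ L_0=\Phi_j,\qquad
\text{\rm(iii)}\ \ \Phi_j(\dot Le_k)=-2\pi G_{jk}.
\]
\end{lem}

\begin{proof}
Each identity comes from Stokes' formula on $F$ and \eqref{sides}. The real
arcs never contribute, because $\Re(h\theta_j)$ pulls back to zero on them
whenever $h$ is real there.

(i) Take a closed form on $\bar X$ with period $\delta_{lk}$ on $c_l$. Its
lift is $dv$, where $v\circ\gamma_l=v+\delta_{lk}$ for $1\le l\le r$. By
\eqref{dual},
\[
\delta_{jk}=\int_F\omega_j\wedge dv=\sum_b\int_{\sigma_b}v\,\omega_j
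=-\int_{\sigma_{-k}}\omega_j=\int_{\sigma_k}\omega_j .
\]

(ii) By density we may assume that $f$ is a real polynomial on each disc. The
form $\Re((f\circ\gamma_a)\theta_j)$ is then smooth and closed on $F$, so
\[
\sum_{b\ne-a}\int_{\sigma_b}\Re((f\circ\gamma_a)\theta_j)
=-\int_{\sigma_{-a}}\Re((f\circ\gamma_a)\theta_j)
=\int_{\sigma_a}\Re(f\theta_j).
\]
Now sum over $a$.

(iii) The function $\dot L\one_a$ is $0$ on $D_{-a}$ and $\Log\gamma_a'$ on the
other discs. Put
\[
\eta_a:=\Re\big((\Log\gamma_a')\,\theta_j\big)
=\log|\gamma_a'|\,\omega_j-(\Arg\gamma_a')\,\hs\omega_j .
\]
Let $q_a$ be the only point of $\sigma_{-a}$ at which $\gamma_a'$ is negative,
and let $\rho_a$ be the vertical ray from $q_a$ up to $\infty$. This ray cuts
$F$ into two parts, and $\eta_a$ is closed on each. Along $\rho_a$, the
function $\Arg\gamma_a'$ has limit $\pi$ from the left and $-\pi$ from the
right. The logarithmic singularity at $\infty$ is harmless, since
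$\theta_j=O(|z|^{-2})\,dz$. Stokes' formula on the two parts gives
$\sum_b\int_{\sigma_b}\eta_a=-2\pi\int_{\rho_a}\hs\omega_j$, that is,
\[
\Phi_j(\dot L\one_a)=-2\pi\int_{\rho_a}\hs\omega_j-\int_{\sigma_{-a}}\eta_a .
\]
The chain rule $\gamma_{-a}'\circ\gamma_a=1/\gamma_a'$ has two consequences.
First, $\gamma_a^*\eta_{-a}=-\eta_a$ off the cut, so the last integral is the
same for $a$ and $-a$. Second, $q_{-a}=\gamma_aq_a$, so $\rho_k-\rho_{-k}$ is a
path from $q_k$ to $\gamma_kq_k$. Subtracting the formulas for $a=k$ and $a=-k$
yields $\Phi_j(\dot Le_k)=-2\pi\int_{c_k}\hs\omega_j$, which is $-2\pi G_{jk}$
by \eqref{gram}.
\end{proof}

\begin{prop}\label{ruelle}
One has $\lim_{\la\to0}(2\pi\la)^{-r}R_\Gamma(\la)=\chi\det G$.
\end{prop}

\begin{proof}
Let $Y=\bigcap_j\ker\Phi_j$. By (i) and (ii), the decomposition
$\mc B_\rr=\operatorname{span}(e_1,\dots,e_r)\oplus Y$ is preserved by $L_0$,
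and the coordinate along $e_j$ is $\Phi_j/2$. By (iii),
\[
1-L_\la=\begin{pmatrix}\pi\la G+O(\la^2)&O(\la)\\
O(\la)&1-L_0|_Y+O(\la)\end{pmatrix},
\]
with errors in trace norm. Dividing the first $r$ columns by $\la$, we get
\begin{equation}\label{limit}
\lim_{\la\to0}\la^{-r}\detF(1-L_\la)=\pi^r\det G\;\detF(1-L_0|_Y).
\end{equation}
The cardinality of $\Gamma_n$ is the trace of the $n$-th power of the matrix
$(1-\delta_{a,-b})_{a,b}$. This matrix is the identity on vectors that are odd
under $a\mapsto-a$. On even vectors it has the eigenvalue $2r-1$ once and the
eigenvalue $-1$ with multiplicity $r-1$. So \eqref{trace} at $\la=0$ gives
\[
\Tr(L_0|_Y)^n=\Tr L_0^n-r=\Tr L_1^n+(2r-1)^n+(r-1)(-1)^n .
\]
It follows that
\[
\detF(1-tL_0|_Y)=\big(1-(2r-1)t\big)(1+t)^{r-1}\detF(1-tL_1)
\]
for small $t$, hence for all $t$. At $t=1$ the right side is
$2^r\chi\detF(1-L_1)$. Insert this in \eqref{limit} and divide by
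$\detF(1-L_1)\ne0$. The result follows from Lemma \ref{transfer}; real $\la$
suffice because $R_\Gamma$ is holomorphic at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thgram} the left side is $\det G$. If $\chi=1$, the matrix $G$
is empty. If $\chi=0$, conjugate $\gamma$ to $z\mapsto e^{\ell(\gamma)}z$. The
coordinate $x+iy=\log z$ identifies $\bar X$ conformally with
$(\rr/\ell(\gamma)\zz)\times[0,\pi]$, where $\omega_1=\pm dy/\pi$ and
$G=\ell(\gamma)/\pi$. If $\chi<0$, apply Proposition \ref{ruelle}, recalling
that $r=1-\chi$.
\end{proof}

\section{Appendix: a check on the cylinder}

The constants of both sections can be tested when $r=1$. Write
$\ell=\ell(\gamma_1)$, so that $G=\ell/\pi$.

On the flat cylinder $(\rr/\ell\zz)\times[0,\pi]$, the nonzero eigenvalues of
$\mc N$ are $2/\pi$ and the pairs $k\tanh(k\pi/2)$, $k\coth(k\pi/2)$, where
$k=2\pi|n|/\ell$ and $n\in\zz\setminus\{0\}$. The hyperbolic factors cancel in
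pairs, so Lemma \ref{fred} gives ${\det}'(\mc N)=2\ell^2/\pi$. The boundary has
length $2\ell$, in agreement with Theorem \ref{thgram}.

In the Schottky picture, let $x_{\pm}\in D_{\pm1}$ be the fixed points of
$\gamma_1$. Then $\theta_1=(\pi i)^{-1}d\log\frac{z-x_+}{z-x_-}$, and
$\Phi_1(f)=f(x_+)-f(x_-)$ by the residue theorem. As
$\gamma_{\pm1}'(x_\pm)=e^{-\ell}$, we find $\Phi_1(e_1)=2$ and
$\Phi_1(\dot Le_1)=-2\ell$, in agreement with Lemma \ref{periods}.

\begin{thebibliography}{99}

\bibitem{APW} A. Adam, A. Pohl, A. Wei\ss e, \emph{Zero is a resonance of every
Schottky surface}, arXiv:1808.09239.

\bibitem{Be} M. I. Belishev, \emph{The Calderon problem for two-dimensional
manifolds by the BC-method}, SIAM J. Math. Anal. \textbf{35} (2003), 172--182.

\bibitem{Bo} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic
surfaces}, 2nd ed., Birkh\"auser, 2016.

\bibitem{Bu} J. Button, \emph{All Fuchsian Schottky groups are classical Schottky
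groups}, Geom. Topol. Monogr. \textbf{1} (1998), 117--125.

\bibitem{EW} J. Edward, S. Wu, \emph{Determinant of the Neumann operator on
smooth Jordan curves}, Proc. Amer. Math. Soc. \textbf{111} (1991), 357--363.

\bibitem{F} K. Fedosova, \emph{Spectral and dynamical invariants of Hecke triangle
groups via transfer operators}, arXiv:2509.17936.

\bibitem{G} C. Guillarmou, \emph{Generalized Krein formula and determinants for
even dimensional Poincar\'e--Einstein manifolds}, arXiv:math/0512173.

\bibitem{GG} C. Guillarmou, L. Guillop\'e, \emph{The determinant of the
Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not.
(2007), arXiv:math/0701727.

\bibitem{GLZ} L. Guillop\'e, K. K. Lin, M. Zworski, \emph{The Selberg zeta
function for convex co-compact Schottky groups}, Comm. Math. Phys.
\textbf{245} (2004), 149--176.

\bibitem{H} K. Hashimoto, \emph{On zeta and $L$-functions of finite graphs},
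Internat. J. Math. \textbf{1} (1990), 381--396.

\bibitem{KKN} A. Kokotov, D. Korikov, M. Nenasheva, \emph{On the
Dirichlet-to-Neumann conformal invariant of bounded planar domains},
arXiv:2608.23899.

\bibitem{KV} M. Kontsevich, S. Vishik, \emph{Determinants of elliptic
pseudo-differential operators}, arXiv:hep-th/9404046.

\bibitem{K} D. Korikov, \emph{Determination of period matrix of double of surface
with boundary via its DN map}, Canad. J. Math. (2025).

\bibitem{KK} D. Korikov, A. Kokotov, \emph{The determinant of the
Dirichlet-to-Neumann map for a surface with boundary and periods of holomorphic
differentials on its double}, arXiv:2608.09737.

\bibitem{MT} R. Mazzeo, M. Taylor, \emph{Curvature and uniformization}, Israel J.
Math. \textbf{130} (2002), 323--346.

\bibitem{Ru} D. Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows},
Invent. Math. \textbf{34} (1976), 231--242.

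\bibitem{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc.
Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer.
Math. Soc., 2005.

\bibitem{T} M. E. Taylor, \emph{Partial differential equations II}, Springer,
1996.

\end{thebibliography}

\end{document}
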